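\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tst}{\mathtt{tst}}
\newcommand{\rst}{\mathtt{rst}}
\newcommand{\tfr}{\mathtt{tfr}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\disp}{disp}
\DeclareMathOperator{\dom}{dom}

\title{Reachability in Two-Dimensional Vector Addition Systems with States:\\
The Price of Tests, Resets and Transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
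\maketitle

\begin{abstract}
A 2-TVASS is a two-dimensional vector addition system with states whose first counter can be tested for zero. Leroux and Sutre proved that reachability in this model is PSPACE-complete, using an exponential bound on shortest runs, and conjectured that it is NL-complete under unary encoding. We prove this conjecture: shortest runs have polynomial length, even when both counters are tested with a bounded number of alternations. We also settle the complexity of the models with two resets, or with one test and one reset. Reachability there is PSPACE-complete in binary and coNP-complete in unary. Together these results classify reachability, under both encodings, for two counters with any combination of tests, resets and transfers.
\end{abstract}

\section{Introduction}

\paragraph{Context.}
A $d$-dimensional vector addition system with states ($d$-VASS) is a finite automaton whose transitions add integer vectors to $d$ counters that must stay nonnegative. Reachability is Ackermann-complete when $d$ is part of the input~\cite{LS19,CO21,Ler21}. For $d=2$ it is PSPACE-complete when numbers are written in binary~\cite{BEF21,FJ15}, and NL-complete when they are written in unary~\cite{ELT16}.

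Zero-tests on both counters make a 2-VASS undecidable~\cite{Min67}. Leroux and Sutre~\cite{LS20} studied 2-TVASS, in which only the first counter is tested. For a system with states $Q$ and actions $\Sigma$, they bounded the length of a shortest run from $p(\vec x)$ to $q(\vec y)$ by
\[
(|Q|+\norm{\Sigma}+\norm{\vec x}+\norm{\vec y})^{O(|Q|^3)}
\]
and concluded that reachability is PSPACE-complete. In unary their results give only membership in NP, and they conjectured NL-completeness. They also listed as open the complexity of 2-RRVASS, where both counters can be reset, and of 2-TRVASS, where the first counter can be tested and the second one reset. Both models were known to be decidable~\cite{DFS98,FLS18}. To our knowledge these questions have remained open since.

\paragraph{Our contribution.}
We answer these questions. Write $N=1+|Q|+\norm\Sigma$.
\begin{itemize}
\item Shortest runs of a 2-TVASS have length at most $N^{O(1)}(1+\norm{\vec x}+\norm{\vec y})$, so unary reachability is NL-complete. More generally, both counters may be tested. If the run splits into $k$ phases, each testing a single counter, the bound is $N^{O(k)}(1+\norm{\vec x}+\norm{\vec y})$ (Theorem~\ref{thm:short}). It is optimal up to the constant in the exponent.
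\item Shortest runs of a 2-TRVASS have length at most $N^{O(|Q|)}(\norm{\vec x}+(1+\norm{\vec y})^2)$, and the exponent is again of the right order (Theorem~\ref{thm:shortreset}). Reachability in 2-TRVASS and in 2-RRVASS is PSPACE-complete in binary and coNP-complete in unary.
\item For every set of operations chosen among tests, resets and transfers on two counters, unary reachability is NL-complete, coNP-complete or undecidable, and we say which. All decidable cases are PSPACE-complete in binary (Theorem~\ref{thm:classification}).
\end{itemize}
The upper bounds rest on one structural fact. A run that tests only one counter can be replaced by polynomially many small path schemes with at most six cycles each, joined at configurations where a counter of our choice is small (Theorem~\ref{thm:factor}).

\paragraph{Related work.}
We start from the small linear path schemes of Leroux and Sutre~\cite{LS20}, which extend those of Blondin et al.~\cite{BEF21}. Englert, Lazi\'c and Totzke~\cite{ELT16} obtained polynomial runs in 2-VASS by lowering a high point near an axis. Our Lemma~\ref{lem:chain} is an arithmetic version of this hill-cutting that tolerates zero-tests. Normal forms for runs of two-dimensional path schemes without tests were developed by Chistikov et al.~\cite{CCM24} and by Czerwi\'nski et al.~\cite{CJLO25}, and Section~\ref{sec:factor} is in their spirit. Choosing a lexicographically least solution to limit the number of large variables is the idea behind the integer Carath\'eodory bounds of Eisenbrand and Shmonin~\cite{ES06}.

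Finkel and Sutre~\cite{FS00} began the systematic comparison of tests, resets and transfers on two counters, by means of simulations between classes. Finkel, Leroux and Sutre~\cite{FLS18} proved that the reachability relation of a 2-TRVASS is effectively semilinear, without a complexity bound. From them we take the view of a run as a composition of monotone binary relations on $\NN$.

Binary 3-VASS reachability was recently shown to be PSPACE-complete by Chen et al.~\cite{CFF26} and by Wang and Tan~\cite{WT26}. Both papers rely on bounds that are linear in the endpoints, as we do, and the second also cuts runs at configurations described by a single number. They concern systems without tests or resets. Moreover, unary 3-VASS reachability is NP-hard~\cite{CCM24}, so a third counter offers no route to an NL bound.

\section{Two-Counter Machines}

\paragraph{Preliminaries.}
We write $[a,b]$ for an interval of integers, $\norm{\cdot}$ for the maximum norm, and $\vec e_1,\vec e_2$ for the unit vectors of $\ZZ^2$. The \emph{linear set} with \emph{base} $\vec b\in\NN^d$ and \emph{periods} $\vec g_1,\dots,\vec g_h\in\NN^d$ is $\vec b+\NN\vec g_1+\dots+\NN\vec g_h$. All constants hidden in $O(\cdot)$ are absolute.

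\paragraph{Machines.}
For $i\in\{1,2\}$ there are three \emph{operations of index $i$}:
\begin{itemize}
\item the test $\tst_i$ is enabled only when counter $i$ is zero, and changes nothing;
\item the reset $\rst_i$ sets counter $i$ to zero;
\item the transfer $\tfr_i$ adds counter $i$ to the other counter and then sets counter $i$ to zero.
\end{itemize}
Let $\cO$ be a set of operations. An \emph{$\cO$-machine} is a triple $\cV=(Q,\Sigma,\Delta)$ of finite sets, with states $Q\neq\emptyset$, actions $\Sigma\subseteq\ZZ^2\cup\cO$ and transitions $\Delta\subseteq Q\times\Sigma\times Q$. A \emph{configuration} is written $q(\vec x)$ with $q\in Q$ and $\vec x\in\NN^2$, and its norm is $\norm{\vec x}$. An action $\vec a\in\ZZ^2$ adds $\vec a$ to the counters, provided they stay nonnegative. We let $\norm\Sigma$ be the largest norm of such an action ($0$ if there is none), and put $N=1+|Q|+\norm\Sigma\ge2$. The classes of interest are the following.
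\[
\begin{array}{c|ccccc}
&\text{2-VASS}&\text{2-TVASS}&\text{2-RRVASS}&\text{2-TRVASS}&\text{Minsky machines}\\\hline
\cO&\emptyset&\{\tst_1\}&\{\rst_1,\rst_2\}&\{\tst_1,\rst_2\}&\{\tst_1,\tst_2\}
\end{array}
\]

A \emph{path} is a sequence of consecutive transitions, and a \emph{cycle} is a path that ends in the state where it starts. We write $s\xrightarrow{\pi}t$ when executing the path $\pi$ from the configuration $s$ leads to $t$, and call this execution a \emph{run}. We write $s\xrightarrow{L}t$ when this holds for some $\pi$ in the set $L$, and $s\xrightarrow{*}t$ when it holds for some $\pi$. The \emph{reachability problem} asks whether $s\xrightarrow{*}t$, given $\cV$, $s$ and $t$. The encoding, unary or binary, applies to all integers of the input.

A path of a Minsky machine is \emph{one-sided} if it does not test both counters. It \emph{has $k$ phases} if it is a concatenation of $k\ge1$ possibly empty one-sided paths.

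\paragraph{Domains of paths.}
Let $\alpha$ be a path of a Minsky machine. We denote by $\disp(\alpha)$ the sum of its vectors, and by $\dom(\alpha)$ the set of counter values from which it can be executed. Thus $\vec x\in\dom(\alpha)$ if and only if $\vec x+\disp(\gamma)\ge\vec0$ for every prefix $\gamma$ of $\alpha$, with equality in component $i$ whenever $\gamma$ is followed by $\tst_i$.

It follows that $\dom(\alpha)$ is either empty or a product of two sets, each of the form $\{a\}$ or $a+\NN$ with $0\le a\le|\alpha|\,\norm\Sigma$. Such a product contains all integer points of a segment joining two of its points. Hence, for every cycle $\beta$ and every $n\ge1$,
\begin{equation}\label{eq:convex}
\vec x\in\dom(\beta^n)\iff \vec x\in\dom(\beta)\ \text{ and }\ \vec x+(n-1)\disp(\beta)\in\dom(\beta).
\end{equation}

\paragraph{Linear path schemes.}
A \emph{linear path scheme} is an expression $L=\alpha_0\beta_1^*\alpha_1\cdots\beta_r^*\alpha_r$ in which $\alpha_0\beta_1\alpha_1\cdots\beta_r\alpha_r$ is a path and the $\beta_j$ are cycles. Its \emph{length} $|L|$ is the length of that path. We identify $L$ with the set of paths it denotes. A \emph{$K$-piece} is a linear path scheme of length at most $K$ with $r\le6$.

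We use the following two published results.

\begin{theorem}[{\cite[Section~4]{LS20}}]\label{thm:LS}
There is a constant $c_0$ such that, whenever $s\xrightarrow{*}t$ in a 2-TVASS, we have $s\xrightarrow{L}t$ for some linear path scheme $L$ with $|L|\le N^{c_0}$.
\end{theorem}

\begin{theorem}[\cite{Pot91}]\label{thm:pottier}
Let $A$ be an integer matrix with $n$ columns, and let $a$ be the largest sum of the absolute values in a row of $A$. Every solution in $\NN^n$ of $A\vec v=\vec0$ is a sum of solutions in $\NN^n$ of norm at most $(1+a)^n$.
\end{theorem}

\section{Factorization of Runs into Six-Cycle Schemes}\label{sec:factor}

The schemes of Theorem~\ref{thm:LS} have polynomially many cycles, so Theorem~\ref{thm:pottier} gives only exponential bounds for them. In this section we cut them into pieces with boundedly many cycles.

Fix a Minsky machine, a linear path scheme $L=\alpha_0\beta_1^*\alpha_1\cdots\beta_r^*\alpha_r$ with $r\ge1$ nonempty cycles, and configurations with $p(\vec x)\xrightarrow{L}q(\vec y)$. Let $D\ge|L|(1+\norm\Sigma)$ be an integer. Then $r\le D$, and every factor of an $\alpha_j$ or of a $\beta_j$ has a displacement of norm at most $D$.

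Call $(n_1,\dots,n_r)\in\NN^r$ \emph{valid} if $\alpha_0\beta_1^{n_1}\alpha_1\cdots\beta_r^{n_r}\alpha_r$ leads from $p(\vec x)$ to $q(\vec y)$. Let $\vec n$ be the lexicographically least valid vector, and consider its run. Put $\vec b_j=\disp(\beta_j)$ and $\vec z_0=\vec x$. For $j\geq 1$, let $\vec z_j$ be the counter values just after $\beta_j^{n_j}$. We use three thresholds:
\[
G=2D^3,\qquad M=10D^4,\qquad H=13D^5 .
\]
An index $j\in[1,r]$ is \emph{flexible} if $n_j>G$, and \emph{heavy} if $n_j>H$. Heavy indices are flexible.

Given $\delta\in\ZZ^r$, put $\vec d_j=\delta_1\vec b_1+\dots+\delta_j\vec b_j$ for $j\in[0,r]$. We call $\vec d_r$ the \emph{effect} of $\delta$. We say that $\delta\ne\vec0$ is an \emph{exchange} if
\begin{itemize}
\item it has at most four nonzero entries, all at flexible indices and of absolute value at most $G$;
\item its effect is $\vec0$, and $\vec d_j(i)=0$ for all $j$ and $i$ such that $\vec z_j(i)\le M$.
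\end{itemize}

\begin{lemma}\label{lem:noexchange}
There is no exchange.
\end{lemma}
\begin{proof}
If $\delta$ is an exchange then so is $-\delta$, and one of $\vec n+\delta$ and $\vec n-\delta$ is lexicographically smaller than $\vec n$. So it suffices to show that $\vec n+\delta$ is valid.

Note that $\norm{\vec d_j}\le4GD=8D^4$. Consider the portion of the run formed by the last iteration of $\beta_j$, the path $\alpha_j$, and the first iteration of $\beta_{j+1}$, omitting iterations that do not exist. On this portion the counters stay within $2D$ of $\vec z_j$. If $\vec d_j(i)\ne0$, then counter $i$ stays above $M-2D\ge8D^4$ there. It is therefore not tested, and it remains nonnegative when $\vec d_j(i)$ is added to it. So the portion can be translated by $\vec d_j$.

We have $n_j+\delta_j\ge1$ if $n_j\ge1$, and $\delta_j=0$ if $n_j=0$. With exponents $\vec n+\delta$, each $\alpha_j$ and the first and last iterations of each cycle start exactly at the translated values, so they are enabled. The remaining iterations are enabled by~\eqref{eq:convex}. The run ends in $q(\vec y)$ because $\vec d_r=\vec0$.
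\end{proof}

\begin{lemma}\label{lem:six}
Let $0\le e<f\le r$ be such that $\vec z_j(1)>M$ for all $e<j<f$. Then at most six indices of $[e+1,f]$ are heavy.
\end{lemma}
\begin{proof}
Cut $[e+1,f]$ after each index $j$ with $e<j<f$ and $\vec z_j(2)\le M$, and call the resulting intervals \emph{blocks}. If $[g+1,h]$ is a block and $g<j<h$, then both components of $\vec z_j$ exceed $M$. Hence the condition on the vectors $\vec d_j$ holds for any $\delta$ of effect $\vec0$ that is supported in one block.

By Cramer's rule, three vectors of $\ZZ^2$ of norm at most $D$ satisfy a nontrivial integer relation with coefficients of absolute value at most $2D^2\le G$. Three flexible indices in one block would thus give an exchange. So each block has at most two flexible indices.

Call a block \emph{inner} if it is neither the first nor the last one. It remains to show that at most one inner block contains a heavy index.

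Let $[g+1,h]$ be an inner block with a heavy index $l$. We construct a vector $\delta\neq\vec0$, supported on the flexible indices of this block, with $\norm\delta\le D$ and with effect $(w,0)$ where $|w|\le2D^2$. If $\vec b_l(2)=0$, take the $l$th unit vector. Otherwise the block has a second flexible index $l'$ with $\vec b_{l'}(2)\ne0$. Indeed, without one we would have
\[
|\vec z_h(2)-\vec z_g(2)|\ \ge\ n_l-rD-rGD\ >\ 13D^5-D^2-2D^5\ \ge\ M,
\]
whereas $\vec z_g(2)$ and $\vec z_h(2)$ both lie in $[0,M]$. We then take $\delta_l=\vec b_{l'}(2)$ and $\delta_{l'}=-\vec b_l(2)$, and all other entries zero.

We have $w\neq0$, since otherwise $\delta$ is an exchange. Suppose that another inner block contains a heavy index, and gives $\delta'$ with effect $(w',0)$, where again $w'\ne0$. The vector $w'\delta-w\delta'$ is nonzero and has effect $\vec0$. It has at most four nonzero entries, bounded by $2D^3=G$. Its vectors $\vec d_j$ vanish unless $e<j<f$, and in that range $\vec z_j(1)>M$. Their second components vanish unless $j$ is strictly inside one of the two blocks, and there $\vec z_j(2)>M$. So this vector is an exchange, which contradicts Lemma~\ref{lem:noexchange}.
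\end{proof}

\begin{theorem}\label{thm:factor}
There is a constant $c_1\ge1$ with the following property. Let $s\xrightarrow{\pi}t$ in a Minsky machine, with $\pi$ one-sided. Let $i\in\{1,2\}$ and $K\ge N^{c_1}$. Then
\[
s=s_0\xrightarrow{L_1}s_1\xrightarrow{L_2}\cdots\xrightarrow{L_m}s_m=t ,
\]
where $1\le m\le K$, the $L_j$ are $K$-pieces made of transitions that occur in $\pi$, and counter $i$ is at most $K$ in $s_1,\dots,s_{m-1}$.
\end{theorem}
\begin{proof}
The transitions of $\pi$ form a 2-TVASS, up to swapping the counters. Theorem~\ref{thm:LS} gives a scheme $L$ over these transitions with $s\xrightarrow{L}t$ and $|L|\le N^{c_0}$. Put $D=N^{c_0+1}$ and choose $c_1$ so that $N^{c_1}\ge13D^6$. Delete the empty cycles of $L$. If no cycle is left, then $L$ itself is a $K$-piece.

Otherwise we use the notation above, and assume $i=1$ by symmetry. Cut the run of $\vec n$ at each $\vec z_j$ with $0<j<r$ and $\vec z_j(1)\le M$. This gives at most $r\le K$ parts. By Lemma~\ref{lem:six}, each part has at most six heavy indices. In each part, replace $\beta_j^{n_j}$ by $\beta_j^*$ when $j$ is heavy, and write it out in full otherwise. The result is a scheme with at most six cycles and of length at most $H|L|\le K$.
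\end{proof}

The counter $i$ need not be the tested one. We use both choices below.

\section{A Detour via Chains of Linear Relations}

At a junction of two pieces, once the small counter is fixed, a configuration is described by one number. A factorized run thus becomes a chain of binary relations on $\NN$, and we now bound the numbers in such a chain.

A linear set $R\subseteq\NN^2$ is \emph{diagonal} if $(1,1)$ is one of its periods. A \emph{thread} of $R_1,\dots,R_m\subseteq\NN^2$ is a sequence $y_0,\dots,y_m$ with $y_0=y_m=0$ and $(y_{j-1},y_j)\in R_j$ for all $j\in[1,m]$. The next bound is exponential only in the number of relations that are not diagonal.

\begin{lemma}\label{lem:chain}
Let $P\ge2$, and let $R_1,\dots,R_m\subseteq\NN^2$ be linear sets with bases of norm at most $B$ and periods of norm at most $P$. Assume that at most $k$ of them are not diagonal. If they have a thread, then they have one whose entries are at most $(m+1)P^k(B+2P^{k+5})$.
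\end{lemma}
\begin{proof}
Take a thread with the least sum. For each \emph{step} $j\in[1,m]$, fix a way of writing $(y_{j-1},y_j)$ as the base of $R_j$ plus a sum of nonzero periods. Put $T=P^{k+2}$, and call a period \emph{abundant} in step $j$ if it occurs at least $T$ times in this sum. There are at most $P^2+2P\le2P^2$ distinct nonzero periods. So the base and the periods that are not abundant contribute at most
\[
E=B+2P^3T=B+2P^{k+5}
\]
to each of $y_{j-1}$ and $y_j$.

\smallskip\noindent\emph{Rising and falling steps.}
Step $j$ is \emph{rising} if it has an abundant period $(u,v)$ with $u<v$ such that $u=0$ or $R_j$ is diagonal. It is \emph{falling} if it has an abundant period $(u,v)$ with $u>v$ such that $v=0$ or $R_j$ is diagonal. A step may be both.

In a rising step we may remove $\lambda\le T$ copies of $(u,v)$ and add $\lambda u$ copies of $(1,1)$. This subtracts $\lambda(0,v-u)$ from $(y_{j-1},y_j)$ and stays within $R_j$. Likewise, in a falling step we may subtract $\lambda(u-v,0)$ for any $\lambda\in[0,T]$.

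Suppose that step $j$ is not rising. If $R_j$ is diagonal, its abundant periods satisfy $v\le u$, so $y_j\le y_{j-1}+E$. If it is not diagonal, they satisfy $u\ge1$, so $y_j\le Py_{j-1}+E$. The symmetric inequalities hold for steps that are not falling. By induction,
\begin{equation}\label{eq:growth}
y_h\le P^k(y_l+mE)
\end{equation}
whenever $l\le h$ and no step of $[l+1,h]$ is rising, and also whenever $l\ge h$ and no step of $[h+1,l]$ is falling.

\smallskip\noindent\emph{Finding a hill.}
Assume for a contradiction that $y_h>(m+1)P^kE$ for some $h$. Then $y_l>E$ for every $l$ to which~\eqref{eq:growth} applies. Since $y_0=y_m=0$, there is a last rising step $i\le h$ and a first falling step $j>h$, and $y_l>E$ for all $i\le l<j$.

Among all pairs $i<j$ such that $i$ is rising, $j$ is falling, and $y_l>E$ for all $i\le l<j$, now choose one with $j-i$ minimal. A step $l$ with $i<l<j$ is then neither rising nor falling. It has an abundant period because $y_l>E$.

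\smallskip\noindent\emph{Lowering the hill.}
For each $l\in[i,j]$ we choose a pair $(u_l,v_l)$ such that
\begin{equation}\label{eq:remove}
(y_{l-1},y_l)-\lambda(u_l,v_l)\in R_l\qquad\text{for all }\lambda\in[0,T].
\end{equation}
\begin{itemize}
\item As seen above, we can take $u_i=0$ and $v_j=0$, with $v_i,u_j\in[1,P]$.
\item If $i<l<j$ and $R_l$ is diagonal, an abundant period has the form $(u,u)$ with $u\ge1$. We take $(u_l,v_l)=(1,1)$. To get~\eqref{eq:remove}, remove $\lambda$ copies of $(u,u)$ and add $\lambda(u-1)$ copies of $(1,1)$.
\item If $i<l<j$ and $R_l$ is not diagonal, we take any abundant period. Both of its components lie in $[1,P]$.
\end{itemize}
For $l\in[i,j]$ put
\[
\lambda_l=(v_i\cdots v_{l-1})\,(u_{l+1}\cdots u_j).
\]
All factors lie in $[1,P]$, and at most $k+2$ of them differ from $1$. Hence $1\le\lambda_l\le T$. Moreover $\lambda_lv_l=\lambda_{l+1}u_{l+1}$ for $i\le l<j$. By~\eqref{eq:remove}, subtracting $\lambda_lv_l>0$ from $y_l$ for each $i\le l<j$ gives a thread. Its sum is smaller, a contradiction.
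\end{proof}

\section{Short Runs with Zero-Tests}

We first check that pieces are described by small linear sets. This is where the bound of six cycles is needed.

\begin{lemma}\label{lem:linear}
There is a constant $c_2\ge1$ with the following property. Let $L$ be a $K$-piece of a Minsky machine, with $K\ge N$, and let $p(\vec x)\xrightarrow{L}q(\vec y)$. Put $P=K^{c_2}$. Then $(\vec x,\vec y)$ lies in a linear set $X\subseteq\NN^4$ such that
\begin{enumerate}
\item the base and the periods of $X$ have norm at most $P$;
\item for each $(\vec x',\vec y')\in X$ there is $\pi\in L$ with $p(\vec x')\xrightarrow{\pi}q(\vec y')$ and $|\pi|\le P(1+\norm{\vec x'}+\norm{\vec y'})$;
\item if $L$ does not test counter $i$, then $(\vec e_i,\vec e_i)$ is a period of $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Delete from $L$ the cycles that the given run does not use. By~\eqref{eq:convex} and the shape of domains, the statement that exponents $n_1,\dots,n_r\ge1$ lead from $p(\vec x')$ to $q(\vec y')$ is a conjunction of $O(1)$ linear equations and inequalities. It has at most ten variables, and its coefficients and constant terms are $O(K^2)$ in absolute value. Introduce slack variables, and multiply each constant term by a fresh variable $\tau$. We obtain a homogeneous system of equations in $O(1)$ variables, and the given run is a solution with $\tau=1$.

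By Theorem~\ref{thm:pottier}, this solution is a sum of solutions of norm $K^{O(1)}$. Exactly one summand has $\tau=1$, and the others have $\tau=0$. Adding any number of the latter to the former gives a solution with $\tau=1$, hence a run. Project on $(\vec x',\vec y')$. Take the projection of the first summand as the base, and the nonzero projections of the others as the periods.

A point $(\vec x',\vec y')$ of this linear set is the base plus at most $2(\norm{\vec x'}+\norm{\vec y'})$ periods. It is therefore realized with exponents at most $K^{O(1)}(1+\norm{\vec x'}+\norm{\vec y'})$. This proves the first two items. If $L$ does not test counter $i$, any run along $L$ can be translated by $\vec e_i$, so we may add the period $(\vec e_i,\vec e_i)$.
\end{proof}

A \emph{$K$-factorization} is a sequence $s_0\xrightarrow{L_1}s_1\cdots\xrightarrow{L_m}s_m$ of $m\ge1$ $K$-pieces, together with a choice, in each $s_j$ with $0<j<m$, of one \emph{pinned} counter whose value is at most $K$. The other counter of $s_j$ is \emph{free}. In $s_0$ and $s_m$ both counters are considered pinned, whatever their values.

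The piece $L_j$ is \emph{diagonal} if $1<j<m$, the configurations $s_{j-1}$ and $s_j$ have the same free counter, and $L_j$ does not test this counter. In particular $L_1$ is never diagonal.

\begin{proposition}\label{prop:factorization}
Consider a $K$-factorization in a Minsky machine, with $K\ge N$ and with at most $k$ pieces that are not diagonal. By changing only the values of the free counters, we can obtain a run $s_0\xrightarrow{\pi_1}s_1'\cdots s'_{m-1}\xrightarrow{\pi_m}s_m$ with $\pi_j\in L_j$ for all $j$ and
\[
|\pi_1\cdots\pi_m|\le m^2K^{O(k)}(1+\norm{s_0}+\norm{s_m}).
\]
\end{proposition}
\begin{proof}
Put $S=1+\norm{s_0}+\norm{s_m}$. Let $y_j$ be the value of the free counter of $s_j$, with $y_0=y_m=0$.

For each $j$, apply Lemma~\ref{lem:linear} to $s_{j-1}\xrightarrow{L_j}s_j$. This gives a linear set $X_j$, and we write the counter values of $s_{j-1}$ and $s_j$ as its base plus a sum of periods. The pinned values in these two configurations add up to at most $2K+2S\le4KS$. So at most $4KS$ of the summands are nonzero on a pinned coordinate. Add these summands to the base, whose norm is then at most $B=5PKS$. Keep as periods those periods of $X_j$ that vanish on all pinned coordinates.

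We obtain a linear subset of $X_j$ that contains the original pair and is constant on the pinned coordinates. Its projection on the free coordinates is a linear set $R_j\subseteq\NN^2$, where we use the constant $0$ as the free coordinate of $s_0$ and of $s_m$. If $L_j$ is diagonal, then $R_j$ is diagonal by the third item of Lemma~\ref{lem:linear}.

The sequence $y_0,\dots,y_m$ is a thread of $R_1,\dots,R_m$. Lemma~\ref{lem:chain} gives a thread whose entries are at most $mK^{O(k)}S$. We take these entries as the new free values. The second item of Lemma~\ref{lem:linear} provides paths $\pi_j\in L_j$, each of length at most $mK^{O(k)}S$.
\end{proof}

\begin{theorem}\label{thm:short}
If $p(\vec x)\xrightarrow{*}q(\vec y)$ in a Minsky machine by a path that has $k$ phases, then there is such a path of length at most
\[
N^{O(k)}(1+\norm{\vec x}+\norm{\vec y}).
\]
In particular, shortest runs of a 2-TVASS have length at most $N^{O(1)}(1+\norm{\vec x}+\norm{\vec y})$.
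\end{theorem}
\begin{proof}
The tests along the path form at most $k$ maximal groups of successive tests of the same counter. Cut the run just after the last test of each group, except for the last group. This gives at most $k$ one-sided parts. Let $i_\ell$ be the counter tested in part $\ell$, with $i_1=1$ if the path has no test. Every part $\ell$ except the last one ends with counter $i_\ell$ equal to zero.

Apply Theorem~\ref{thm:factor} to part $\ell$ with $i=i_\ell$ and $K=N^{c_1}$. Pin counter $i_\ell$ at the end of each piece of this part, except at the target $q(\vec y)$. We get a $K$-factorization with $m\le kK$ pieces. All of them are diagonal, except possibly the first piece of each part and the very last piece.

Proposition~\ref{prop:factorization} gives a path of length at most $(kK)^2K^{O(k+1)}(1+\norm{\vec x}+\norm{\vec y})$, which is the claimed bound. The pieces of part $\ell$ test only counter $i_\ell$, so this path has $k$ phases.
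\end{proof}

\begin{example}
The bound cannot be improved beyond the constant in its exponent. A loop $(-1,a)$ followed by $\tst_1$ turns $(x,0)$ into $(0,ax)$. A loop $(a,-1)$ followed by $\tst_2$ turns $(0,x)$ into $(ax,0)$. Alternate $k$ such stages, and end with a loop that decrements the nonzero counter by one. This machine has $k+1$ states. Its only run from $(x,0)$ in the first state to $(0,0)$ in the last state has $k$ phases and length at least $a^kx$. For $a\ge k+2$ we have $N\le a^2$, so this length is at least $N^{k/2}x$.
\end{example}

\section{Short Runs with One Test and One Reset}\label{sec:reset}

A run of a 2-TRVASS may alternate between tests and resets any number of times. However, as long as a reset is still to come, a larger second counter is never harmful. We make this explicit by letting that counter lose value.

Fix a 2-TRVASS $\cV=(Q,\Sigma,\Delta)$ with source $p_{\rm in}(\vec x)$ and target $p_{\rm out}(\vec y)$. We define a Minsky machine $\cU$. Its states are those of $Q$, which we call \emph{lossy}, and a copy $\bar q$ of each $q\in Q$. Its transitions are
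\begin{itemize}
\item $(p,\sigma,q)$ and $(\bar p,\sigma,\bar q)$, for each $(p,\sigma,q)\in\Delta$ with $\sigma\ne\rst_2$;
\item $(p,\tst_2,q)$ and $(p,\tst_2,\bar q)$, for each $(p,\rst_2,q)\in\Delta$;
\item a \emph{loss} $(q,(0,-1),q)$, for each $q\in Q$.
\end{itemize}
Put $s=p_{\rm in}(\vec x)$, $\bar s=\bar p_{\rm in}(\vec x)$ and $t=\bar p_{\rm out}(\vec y)$.

\begin{lemma}\label{lem:lossy}
The target is reachable from the source in $\cV$ if and only if $t$ is reachable from $s$ or from $\bar s$ in $\cU$. Each such run of $\cU$ yields a run of $\cV$ that is no longer.
\end{lemma}
\begin{proof}
Runs of $\cV$ without resets correspond exactly to runs of $\cU$ from $\bar s$. Given a run of $\cV$ with a reset, replace each reset by losses followed by $\tst_2$, and move to the copied states at the last reset. This gives a run from $s$ to $t$.

Conversely, take a run from $s$ to $t$, delete its losses, and replace each $\tst_2$ by $\rst_2$. The first counter is unaffected and the second one can only become larger, so this is a run of $\cV$. From the last $\tst_2$ onwards there are no losses, so the two runs end with the same counter values.
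\end{proof}

Let $\cU^-$ be $\cU$ without the $\tst_1$ transitions between lossy states. We write $\Rightarrow$ for reachability in $\cU^-$. Every path of $\cU^-$ has two phases, since it can test only the second counter until it enters the copied states, and only the first counter afterwards.

\begin{lemma}\label{lem:minus}
There is an integer $C=N^{O(1)}$ such that:
\begin{enumerate}
\item if $s_1\Rightarrow s_2$, then $\cU^-$ has a run from $s_1$ to $s_2$ of length at most $C(1+\norm{s_1}+\norm{s_2})$;
\item if $q(0,z)\Rightarrow s_2$ for some $z$, then this holds for some $z\le C(1+\norm{s_2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item is Theorem~\ref{thm:short} with $k=2$. For the second, add to $\cU^-$ a fresh state $o$, with a loop $(0,1)$ and a transition $(o,(0,0),q)$. Apply Theorem~\ref{thm:short} with $k=2$ to a run from $o(0,0)$ to $s_2$. The new run leaves $o$ with a second counter that is at most its length.
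\end{proof}

Put $Y=(2C)^{|Q|}(1+\norm{\vec y})$. The next proof is an induction in the style of Rackoff~\cite{Rac78}, on states instead of counters. It gives a single exponential because the bounds of Lemma~\ref{lem:minus} are linear in the endpoints.

\begin{lemma}\label{lem:checkpoints}
If $s\xrightarrow{*}t$ in $\cU$, then there is a run of the form
\[
s\Rightarrow p_1(0,z_1)\xrightarrow{\tst_1}q_1(0,z_1)\Rightarrow\cdots\Rightarrow p_n(0,z_n)\xrightarrow{\tst_1}q_n(0,z_n)\Rightarrow t,
\]
where all $p_j$ and $q_j$ are lossy, $0\le n\le|Q|(Y+1)$, and $z_j\le Y$ for all $j$. If $n\ge1$, then moreover $z_n\le C(1+\norm{\vec y})$.
\end{lemma}
\begin{proof}
Every run from $s$ to $t$ has the displayed form for some $n$ and some $z_j$. Choose one with $n$ minimal and, subject to this, with $z_1+\dots+z_n$ minimal.

If $j<l$ and $q_j=q_l$, then $z_j<z_l$. Otherwise losses would lead from $q_j(0,z_j)$ to $q_l(0,z_l)$, and $n$ would not be minimal.

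Next, $z_j$ is the least $z$ such that $q_j(0,z)\Rightarrow p_{j+1}(0,z_{j+1})$, or such that $q_n(0,z)\Rightarrow t$ when $j=n$. Indeed, any smaller value can be obtained by losses in state $p_j$. Put $z_{n+1}=\norm{\vec y}$. Lemma~\ref{lem:minus} then gives $z_j\le C(1+z_{j+1})$ for all $j\in[1,n]$.

Let $d_j$ be the number of distinct states among $q_j,\dots,q_n$, with $d_{n+1}=0$. We show by downward induction that $1+z_j\le(2C)^{d_j}(1+\norm{\vec y})$. This is clear for $j=n+1$. For $j\le n$, let $l\ge j$ be the last index with $q_l=q_j$. Then $d_{l+1}<d_j$, and
\[
1+z_j\le1+z_l\le2C(1+z_{l+1})\le(2C)^{d_j}(1+\norm{\vec y}).
\]
Hence $z_j\le Y$. The configurations $q_j(0,z_j)$ are pairwise distinct, so $n\le|Q|(Y+1)$.
\end{proof}

\begin{theorem}\label{thm:shortreset}
If $p(\vec x)\xrightarrow{*}q(\vec y)$ in a 2-TRVASS, then there is such a run of length at most
\[
N^{O(|Q|)}\bigl(\norm{\vec x}+(1+\norm{\vec y})^2\bigr).
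\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:lossy} it suffices to bound runs of $\cU$. A run from $\bar s$ is a run of $\cU^-$, so Lemma~\ref{lem:minus} applies. For a run from $s$, use Lemma~\ref{lem:checkpoints} and shorten each segment $\Rightarrow$ by Lemma~\ref{lem:minus}. The total length is at most $C(1+\norm{\vec x}+Y)+|Q|(Y+1)\bigl(1+C(1+2Y)\bigr)$.
\end{proof}

Example~\ref{ex:lower} below shows that the exponent must be linear in $|Q|$.

\section{Complexity Results}

\begin{theorem}\label{thm:NL}
Reachability in 2-TVASS is NL-complete under unary encoding. For each fixed $k$, so is reachability in Minsky machines by paths that have $k$ phases. Reachability in 2-TRVASS is PSPACE-complete under binary encoding.
\end{theorem}
\begin{proof}
Guess a run one step at a time. Store only the current configuration, the number of steps and, where relevant, the number of phases and the last tested counter. By Theorems~\ref{thm:short} and~\ref{thm:shortreset}, these numbers can be bounded by a polynomial in the first two cases and by an exponential in the third. The lower bounds come from graph reachability and from binary 2-VASS~\cite{BEF21,FJ15}.
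\end{proof}

\paragraph{Unary encoding with resets: the upper bound.}
Runs can now be exponentially long, so we certify their absence instead. The certificate is an inductive invariant that gives one number for each state and each small value of the first counter.

\begin{theorem}\label{thm:coNP}
Reachability in 2-TRVASS is in coNP under unary encoding.
\end{theorem}
\begin{proof}
We use the notation of Section~\ref{sec:reset}. By Lemma~\ref{lem:minus}, the relation $\Rightarrow$ between configurations of polynomial norm is decidable in polynomial time. This settles whether $t$ is reachable from $\bar s$. By Lemma~\ref{lem:lossy}, it remains to give a polynomial certificate that $t$ is not reachable from $s$ in $\cU$.

Let $K\ge\norm{\vec x}$ be a polynomially bounded integer that is large enough for Theorem~\ref{thm:factor} to apply to $\cU$. A \emph{border configuration} is a configuration $q(u,z)$ with $q$ lossy and $u\le K$. We call $z$ its \emph{height}. Note that $s$ is a border configuration.

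Let $F$ be the set of border configurations $s'$ of height at most $\norm{\vec x}+C(1+\norm{\vec y})$ such that $s'\Rightarrow t$. The set $F$ is computable in polynomial time.

\smallskip\noindent\emph{Bounding the heights.}
We claim that there is an integer $Z\ge\norm{\vec x}$, computable in polynomial time and so of polynomial bit length, with the following property. If $s\xrightarrow{*}t$, then some sequence of border configurations of height at most $Z$ leads from $s$ to $F$, and any two consecutive ones are related by a $K$-piece of $\cU$.

Take the run of Lemma~\ref{lem:checkpoints}. Its last segment $\Rightarrow$ starts in $F$. Each displayed $\tst_1$ step is a $K$-piece. Every other segment $\Rightarrow$ stays in lossy states, so it tests only the second counter and is one-sided. Apply Theorem~\ref{thm:factor} to it with $i=1$, and pin the first counter. This gives at most $K$ pieces, joined at border configurations. Proposition~\ref{prop:factorization} with $k=K$ then lets us assume that all their heights are at most $K^{O(K)}(1+\norm{\vec x}+Y)$. This proves the claim.

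\smallskip\noindent\emph{The certificate.}
A map $I\colon Q\times[0,K]\to[-1,Z]$ has polynomial size. It represents the set $S_I$ of border configurations $q(u,z)$ with $z\le I(q,u)$. We call $I$ a \emph{certificate} if
\begin{enumerate}
\item[(i)] $s\in S_I$ and $S_I\cap F=\emptyset$;
\item[(ii)] whenever $s_1\in S_I$ and $s_1\xrightarrow{L}s_2$, where $L$ is a $K$-piece and $s_2$ is a border configuration of height at most $Z$, we have $s_2\in S_I$.
\end{enumerate}
By the claim, a certificate shows that $t$ is not reachable from $s$. Conversely, suppose that $t$ is not reachable from $s$. Consider the set of border configurations of height at most $Z$ that are reachable from $s$. Thanks to losses it is closed under decreasing the height, so it equals $S_I$ for some $I$. This $I$ is a certificate.

\smallskip\noindent\emph{Checking a certificate.}
Condition (i) is checked directly. For (ii), define the \emph{profile} of a path with nonempty domain to consist of its two end states, its length, its displacement and its domain. Paths of length at most $K$ have polynomially many profiles. The profile of a path extended by one transition is determined by that transition and the profile of the path. So all these profiles can be listed in polynomial time, by increasing length.

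In a violation of (ii) we may assume that every cycle of $L$ is used, since deleting a cycle from a $K$-piece leaves a $K$-piece. Enumerate the sequences of at most thirteen profiles, one for each $\alpha_j$ and each $\beta_j$, that fit together into a $K$-piece between lossy states. Enumerate also the first counters of $s_1$ and $s_2$. There are polynomially many choices.

For each choice, by~\eqref{eq:convex}, the existence of a violation is an integer linear program of polynomial size. Its variables are the two heights and at most six positive exponents. Integer programs with a fixed number of variables are solvable in polynomial time~\cite{Len83}.
\end{proof}

\paragraph{Unary encoding with resets: the lower bound.}
Let $\omega$ be any operation of index $2$. For $a,a'\ge0$ and $m,m'\ge1$, the gadget $\Gamma(a,m,a',m')$ is the following program, which needs two internal states:
\[
\text{add }(-a,a');\quad\text{loop }(-m,m');\quad\rst_1;\quad\text{loop }(1,-1);\quad\omega .
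\]
Here ``loop'' means any number of iterations. Start the gadget with counters $(z,0)$. For each of the three choices of $\omega$, the following two facts are immediate.
\begin{itemize}
\item Every complete execution ends with counters $(z',0)$, where $z'\le a'+m'n$ for some $n\in\NN$ such that $a+mn\le z$.
\item For every $n\in\NN$ with $a+mn\le z$, some execution ends with counters $(a'+m'n,0)$.
\end{itemize}

\begin{theorem}\label{thm:hard}
For every operation $\omega$ of index $2$, reachability in $\{\rst_1,\omega\}$-machines is coNP-hard under unary encoding.
\end{theorem}
\begin{proof}
Consider the following problem: given pairs $(a_j,m_j)$ in unary with $0\le a_j<m_j$, do the progressions $a_j+m_j\NN$ cover $\NN$? It is coNP-hard by the argument of Stockmeyer and Meyer~\cite{SM73}, which we recall. Given a 3-CNF formula, associate its variables with the first primes. A number encodes the assignment that makes a variable true when its prime divides the number. For each clause, list the residues that falsify it, modulo the product of the primes of its variables. These progressions cover $\NN$ exactly when the formula is unsatisfiable.

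Given the pairs, let $\ell=\sum_jm_j$, so that $2^\ell\ge\prod_jm_j$. The machine has a state $p$, with a gadget $\Gamma(a_j,m_j,a_j+1,m_j)$ from $p$ back to $p$ for each $j$. From $p$ there is also a sequence of $\ell$ gadgets $\Gamma(0,2,0,1)$, followed by a transition $(-1,0)$ to a state $q$. We ask whether $p(0,0)\xrightarrow{*}q(0,0)$.

If the progressions cover $\NN$, then $p(z,0)\xrightarrow{*}p(z+1,0)$ for every $z$. So the machine can reach $p(2^\ell,0)$, halve the first counter $\ell$ times, and end in $q(0,0)$.

Otherwise, by periodicity, some $z_0<\prod_jm_j\le2^\ell$ is not covered. If $z\le z_0$ and $a_j+m_jn\le z$, then $a_j+m_jn\ne z_0$, so $a_j+1+m_jn\le z_0$. Hence every reachable configuration in state $p$ has the form $p(z,0)$ with $z\le z_0$. Each of the $\ell$ final gadgets at least halves the first counter, which therefore ends at $0$. So the state $q$ is not reached.
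\end{proof}

\begin{example}\label{ex:lower}
In this machine, replace the gadgets from $p$ to $p$ by a single loop $(1,0)$, and use $\ell$ gadgets $\Gamma(0,a,0,1)$ in the final sequence. There are $3\ell+2$ states. The target $q(0,0)$ is reachable, but only by taking the loop at least $a^\ell$ times. For $a\ge\ell\geq 2$ this is $N^{\Omega(|Q|)}$. Taking $\omega=\rst_2$ gives a 2-RRVASS, and taking $\omega=\tst_2$ and swapping the counters gives a 2-TRVASS.
\end{example}

\paragraph{All combinations of operations.}
The undecidable case of the next theorem is classical~\cite{Min67,FS00}, and we include it for completeness.

\begin{theorem}\label{thm:classification}
Let $\cO$ be any set of operations, and consider reachability in $\cO$-machines.
\begin{enumerate}
\item[(a)] If, for some $i$, the set $\cO$ contains $\tst_i$ and one of $\tst_{3-i}$ and $\tfr_{3-i}$, the problem is undecidable.
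\item[(b)] Otherwise, if for some $i$ it contains $\rst_i$ and an operation of index $3-i$, the problem is coNP-complete in unary and PSPACE-complete in binary.
\item[(c)] In all remaining cases, the problem is NL-complete in unary and PSPACE-complete in binary.
\end{enumerate}
In particular, 2-TVASS fall under~(c), while 2-RRVASS and 2-TRVASS fall under~(b).
\end{theorem}
\begin{proof}
For (a), the case of two tests is Minsky's theorem. With $\tst_1$ and $\tfr_2$, consider the program ``loop $(-m,m')$; add $(-a,a')$; $\tst_1$; $\tfr_2$''. It maps $(a+mn,0)$ exactly to $(a'+m'n,0)$, and has no complete execution from any other pair $(z,0)$. Such programs simulate a Minsky machine whose counters $(x,y)$ are encoded as $2^x3^y$.

The lower bounds in (b) and (c) follow from Theorem~\ref{thm:hard}, from graph reachability, and from binary 2-VASS. For the upper bounds, by Theorems~\ref{thm:NL} and~\ref{thm:coNP}, it suffices to reduce in logarithmic space to 2-TRVASS in case (b), and to 2-TVASS in case (c).

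A loop $(-1,0)$ followed by $\tst_1$ simulates $\rst_1$. A loop $(-1,1)$ followed by $\tst_1$ simulates $\tfr_1$. Up to symmetry, this handles every $\cO$ whose operations all have the same index. It also handles every $\cO$ that contains a test, say $\tst_1$. Indeed, outside case (a) we then have $\cO\subseteq\{\tst_1,\rst_1,\tfr_1,\rst_2\}$, and $\rst_2\notin\cO$ in case (c).

We are left with sets $\cO$ that contain no test and use both indices. In case (c) this forces $\cO=\{\tfr_1,\tfr_2\}$. Observe that $\tfr_2$ has the effect of $\tfr_1$ followed by a swap of the two counters. We record swaps in one bit of the control state. While the bit is set, vectors are mirrored and the indices of operations are exchanged. Each transfer is then executed as $\tfr_1$, with the bit updated accordingly.

The target now has two representations, one for each value of the bit. We merge them by subtracting the corresponding target vector on the way to a fresh state, which must be reached with counters $(0,0)$. The result is a $\{\rst_1,\rst_2,\tfr_1\}$-machine in case (b) and a $\{\tfr_1\}$-machine in case (c). The simulations of the previous paragraph finish the reduction.
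\end{proof}

\section{Conclusion and Perspectives}

Zero-tests on one counter of a 2-VASS leave the complexity of reachability unchanged under both encodings. A reset on the other counter leaves it unchanged in binary, but raises it from NL to coNP in unary. Consequently, unless $\mathrm{NP}=\mathrm{coNP}$, reachability in unary 2-RRVASS has no polynomial-size witnesses that can be checked in polynomial time, in the form of path schemes or in any other form.

We have not determined the best constant in the exponent of Theorem~\ref{thm:short}, and ours depends on the unspecified constant of Theorem~\ref{thm:LS}. Our method is also specific to two counters, because it describes a junction between pieces by a single number. Now that binary 3-VASS reachability is known to be PSPACE-complete~\cite{CFF26,WT26}, the natural next question is whether this remains true when one of the three counters can be tested for zero.

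\end{document}
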